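# Second order correctness of the bootstrap for the Adaptive LASSO, without Edgeworth expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee and Lahiri [*Ann. Statist.* **41** (2013) 1232–1259] stated that the residual bootstrap approximates the law of the studentized Adaptive LASSO estimator with error $o_p(n^{-1/2})$, in increasing dimension. We give a short proof that compares the two laws directly, by exchanging one error variable at a time, and that yields an explicit rate. Two examples show that the original statement is false in its printed generality. We therefore add two conditions, neither of which can be omitted. Both follow from the original hypotheses when, for instance, the nonzero coefficients are bounded away from zero and number $o(n^{1/6})$.

## 1. Introduction

Let
$$y_i=\mathbf x_i'\beta+\sigma\varepsilon_i,\qquad i=1,\dots,n,\tag{1.1}$$
where the $\mathbf x_i\in\mathbb R^p$ are nonrandom, $p\le n$, $\sigma>0$, and the $\varepsilon_i$ are i.i.d. with mean zero and variance one. Write $\tilde\beta$ for the least squares estimator. The Adaptive LASSO (ALASSO) estimator of Zou (2006) is
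$$\hat\beta=\operatorname*{argmin}_{t\in\mathbb R^p}\ \sum_{i=1}^n(y_i-\mathbf x_i't)^2+\lambda_n\sum_{j=1}^p|\tilde\beta_j|^{-\gamma}|t_j|,\qquad \lambda_n,\gamma>0.\tag{1.2}$$
For a $q\times p$ matrix $\mathbf D_n$ with $q$ fixed, put $T_n=\sqrt n\,\mathbf D_n(\hat\beta-\beta)$ and $R_n=T_n/\hat\sigma$, where $\hat\sigma^2$ is the sample variance of the residuals. Let $R_n^*$ be the residual bootstrap version of $R_n$. The central result of Chatterjee and Lahiri (2013), hereafter [CL], is their Theorem 4.2:
$$\sup_{B\in\mathcal C_q}\big|\mathbf P_*(R_n^*\in B)-\mathbf P(R_n\in B)\big|=o_p(n^{-1/2}),\tag{1.3}$$
where $\mathcal C_q$ is the class of convex Borel subsets of $\mathbb R^q$. Their proof, outlined in Section 7 of [CL] and completed in a supplement, derives and compares Edgeworth expansions for $R_n$ and $R_n^*$.

We obtain (1.3) without either expansion. Up to small remainders, $R_n$ depends on the errors through a weighted sum and a sum of squares. Given $\varepsilon_i$, the probability of $\{R_n\in B\}$ is then a cubic polynomial in $\varepsilon_i$, up to an error of order $n^{-2}$. The cubic coefficient is of order $n^{-3/2}$, and we never need to compute it. The standardized true and bootstrap errors have the same first two moments and nearly the same third moment, so exchanging all $n$ of them costs $o_p(n^{-1/2})$.

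**Scope.** We cannot prove (1.3) under exactly the hypotheses of [CL], because it is then false. Examples 1 and 2 below satisfy all of those hypotheses. The bootstrap error is at least of order $n^{-3/8}$ in the first and does not tend to zero in the second. Theorem 3.1 proves (1.3) under two further conditions, (D.1) and (D.2). It keeps the six moments, Cramér's condition, the class $\mathcal C_q$ and the whole range $p\le n$, and it allows the number of nonzero coefficients to diverge. The separate $p>n$ result of [CL] is not considered.

Section 2 lists the conditions, Section 3 states the results and the examples, and Section 4 contains the proofs.

We close the introduction with the related literature. Das, Gregory and Lahiri (2019) and Das, Chatterjee and Lahiri (2019) extend the Edgeworth approach to the perturbation bootstrap and to other penalties. They already restrict the design and the number of nonzero coefficients beyond [CL], and the assumptions of the former imply our (D.1). Das (2026) gives expansions for self-normalized sums. Pötscher and Schneider (2009) describe the irregular behavior of the ALASSO at small coefficients, to which Example 1 is related.

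The ingredients of our proof have precedents. The exchange argument is due to Lindeberg (1922), and Deng and Zhang (2020) and Zhilova (2020) use it with higher moments to study the bootstrap. Letting the other summands smooth the test function is an idea found in Bally, Caramellino and Poly (2018) and Lopes (2022). Our treatment of remainders is an elementary substitute for randomized concentration inequalities [cf. Shao and Zhang (2022)]. The use of the Karush–Kuhn–Tucker (KKT) conditions, and of Cramér's condition for the residuals on a polynomial range of frequencies, follows [CL]. No result of these papers is assumed.

## 2. Preliminaries and the regularity conditions

### 2.1. Theoretical set up

The design, $p$, $\beta$ and $\mathbf D_n$ may depend on $n$, with $\operatorname{tr}(\mathbf D_n\mathbf D_n')=O(1)$. The nonzero coefficients are $\beta_1,\dots,\beta_{p_0}$. Let $\mathbf C=n^{-1}\sum_i\mathbf x_i\mathbf x_i'$ and $\tilde{\mathbf x}_i=\mathbf C^{-1}\mathbf x_i$. Partition $\mathbf C$ into blocks $\mathbf C_{kl}$, with $\mathbf C_{11}$ of order $p_0$, and let $\mathbf D^{(1)}$ consist of the first $p_0$ columns of $\mathbf D_n$. We write $|\cdot|$ for the Euclidean norm.

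Let $d_1,\dots,d_{p_0}$ be the columns of $\mathbf D^{(1)}\mathbf C_{11}^{-1}$, and set
$$\xi_i=\sum_{j\le p_0}d_jx_{ij},\qquad \Upsilon=\frac1n\sum_i\xi_i\xi_i'=\mathbf D^{(1)}\mathbf C_{11}^{-1}\mathbf D^{(1)\prime},\qquad \ell_k=\frac1n\sum_i(1+|\xi_i|^k).$$
With $\bar\lambda=\lambda_n/(2\sqrt n)$, the penalization bias and its sensitivity to the parameter are
$$\mathbf b(\theta)=\bar\lambda\sum_{j\le p_0}d_j\operatorname{sgn}(\theta_j)|\theta_j|^{-\gamma},\qquad \kappa_n=\bar\lambda\sum_{j\le p_0}|d_j|\,|\beta_j|^{-\gamma-1}.$$
Put $\mathbf b_n=\mathbf b(\beta)$.

Let $e_i=y_i-\mathbf x_i'\hat\beta$, $\check e_i=e_i-\bar e$ and $\hat\sigma^2=n^{-1}\sum_i\check e_i^2$. Let $F$ be the law of $\varepsilon_1$, and $\hat F$ the empirical law of the $\check e_i/\hat\sigma$. The residual bootstrap is model (1.1) with $(\beta,\sigma,F)$ replaced by $(\hat\beta,\hat\sigma,\hat F)$, all estimators being recomputed. A studentizing factor that vanishes is replaced by one.

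### 2.2. Conditions

These are the hypotheses of Theorem 4.2 of [CL]. For some $K<\infty$, $\delta\in(0,1)$ and all large $n$:

**(C.1)** $(u'\mathbf C_{12}v)^2\le\delta^2(u'\mathbf C_{11}u)(v'\mathbf C_{22}v)$ for all $u,v$.

**(C.2)** The eigenvalues of $\mathbf C_{11}$ are at least $n^{-a}/K$ for some $a\in[0,1]$, and $\max_{j\le p}n^{-1}\sum_i(x_{ij}^6+\tilde x_{ij}^6)\le K$.

**(C.3)** The eigenvalues of $\Upsilon$ are at most $K$. Those of the covariance matrix of $n^{-1/2}\sum_i(\xi_i\varepsilon_i,\varepsilon_i^2)$, and hence those of $\Upsilon$, are at least $1/K$.

**(C.4)** $n^{-b}/K\le|\beta_j|\le K$ for $j\le p_0$, where $0\le b<1/2$ and $a+2b\le1$.

**(C.5)** $\mathbf E\varepsilon_1^6<\infty$ and $\limsup_{|t|\to\infty}|\varphi_F(t)|<1$, where $\varphi_G(t)=\int e^{\iota(t_1x+t_2x^2)}G(dx)$ and $\iota=\sqrt{-1}$.

**(C.6)** The penalty satisfies
$$\frac{\lambda_n}{\sqrt n}\le\frac{n^{-\delta}}{\delta}\min\Big\{\frac{n^{-b\gamma}}{p_0},\frac{n^{-b\gamma-a/2}}{\sqrt{p_0}},n^{-a}\Big\},\qquad \frac{\lambda_n}{\sqrt n}\,n^{\gamma/2}\ge\delta n^\delta\max\big\{n^ap_0,\ p_0^{3/2}n^{b(1-\gamma)_+}\big\}.$$

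The two additional conditions are:

**(D.1)** $p_0=o(\min\{n/\log n,\ n^{3-6b}\})$ and $\ell_3\sqrt{p_0}+\ell_4=o(\sqrt n)$.

**(D.2)** $\kappa_n+p_0|\mathbf b_n|/\sqrt n\to0$.

Condition (D.1) limits the size of the active set and the influence of single observations. The bound involving $n^{3-6b}$ is redundant when $b\le1/3$. Condition (D.2) ensures that the standardized bias $\mathbf b_n/\sigma$ is estimated with error $o_p(n^{-1/2})$. Our proofs do not use (C.1).

## 3. Accuracy of the bootstrap

### 3.1. The rate for $R_n$

**Theorem 3.1.** *Under* (C.1)–(C.6) *and* (D.1),
$$\sup_{B\in\mathcal C_q}\big|\mathbf P_*(R_n^*\in B)-\mathbf P(R_n\in B)\big|=O_p\Big(\frac{\kappa_n}{\sqrt n}+\frac{\ell_3\sqrt{p_0}+\ell_4+p_0|\mathbf b_n|}{n}\Big).$$
*In particular,* (1.3) *holds if* (D.2) *holds as well.*

**Corollary 3.2.** *Assume* (C.1)–(C.6) *with $b<\min\{\delta,1/3\}$, for example $b=0$. Then* (1.3) *holds if $p_0=o(n^{1/6})$, or if $a=0$ and $p_0=o(n^{1/3})$.*

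### 3.2. The oracle approximation and the modified pivot

The same comparison gives versions of Theorems 3.1 and 4.3 of [CL]. Let $\hat I=\{j:\hat\beta_j\ne0\}$, and let $\breve\sigma^2$ be the sample variance of the $y_i-\sum_{j\in\hat I}x_{ij}\tilde\beta_j$. Define
$$\breve R_n=\frac{T_n+\breve{\mathbf b}}{\breve\sigma},\qquad \breve{\mathbf b}=\bar\lambda\,\mathbf D_{\hat I}\mathbf C_{\hat I\hat I}^{-1}\big(\operatorname{sgn}(\hat\beta_j)|\tilde\beta_j|^{-\gamma}\big)_{j\in\hat I}.$$
In [CL] the factor is printed as $\lambda_n/\sqrt n$, but the criterion (1.2) calls for $\bar\lambda$.

**Theorem 3.3.** *Assume* (C.1)–(C.6).

(a) *Under* (D.1), $\sup_{B\in\mathcal C_q}|\mathbf P(T_n\in B)-N(0,\sigma^2\Upsilon)(B)|=O\big(|\mathbf b_n|+(\ell_3+\kappa_n)/\sqrt n\big)$.

(b) *If $p_0$ is bounded,* $\sup_{B\in\mathcal C_q}|\mathbf P_*(\breve R_n^*\in B)-\mathbf P(\breve R_n\in B)|=O_p(n^{-1})$.

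### 3.3. Neither added condition can be omitted

Both examples have $q=\sigma=1$ and $\mathbf C=\mathbf I$. They are defined along subsequences, which suffices to refute (1.3). The claims are verified in Section 4.4.

**Example 1** (a weak signal). For even $n$, take $\mathbf x_i=(1,(-1)^i)'$, $\beta=(n^{-1/4},0)'$, $\mathbf D_n=(1,0)$, $\gamma=1$, $\lambda_n=2n^{1/8}$ and normal errors. Then (D.1) holds, and so do (C.1)–(C.6), with $a=0$, $b=1/4$, $\delta=1/8$. Nevertheless,
$$n^{3/8}\{\mathbf P_*(R_n^*\le0)-\mathbf P(R_n\le0)\}\xrightarrow{d}N(0,1/(2\pi)).\tag{3.1}$$
Here $\kappa_n=n^{1/8}$, so the rate in Theorem 3.1 is attained.

**Example 2** (a large active set). Let $n$ be a power of two, $p_0=n/2$ and $p=p_0+1$. Take a Hadamard matrix of order $p_0$ whose first row and column consist of ones. Repeat each row twice in succession, and append the column $((-1)^i)_{i\le n}$. Let $\beta_j=1$ for $j\le p_0$, $\gamma=10$ and $\lambda_n=n^{-5/2}$, and let $\varepsilon_i+1$ be standard exponential. For both choices of $\mathbf D_n$ below, (D.2) holds, and so do (C.1)–(C.6), with $a=b=0$, $\delta=1/2$.

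(i) If $\mathbf D_n=p_0^{-1/2}(1,\dots,1,0)$, then $\mathbf P(R_n\le0)\to1-3e^{-2}$, whereas $\mathbf P_*(R_n^*\le0)\to1/2$ in probability.

(ii) If $\mathbf D_n=(1,0,\dots,0)$, so that $\xi_i\equiv1$, then $\sqrt n\{\mathbf P(R_n\le0)-\mathbf P_*(R_n^*\le0)\}\to(3\sqrt{2\pi})^{-1}$ in probability.

By (ii), the bound $p_0=o(n/\log n)$ is within a logarithm of the best possible. We do not claim that every part of (D.1) and (D.2) is necessary in its exact form.

## 4. Proofs

### 4.1. Notation

Throughout, $n$ is large, $K$ and $c$ are positive constants that do not depend on $n$ or $B$, and $\|\cdot\|_k$ is the $L^k$ norm. For independent centered $\zeta_i$ we use three classical inequalities.

- Marcinkiewicz–Zygmund: $\|\sum\zeta_i\|_k^2\le K_k\sum\|\zeta_i\|_k^2$ for $k\ge2$.
- Fuk–Nagaev [Nagaev (1979)]: $\mathbf P(|\sum\zeta_i|>x)\le Kx^{-6}\sum\mathbf E\zeta_i^6+2\exp(-cx^2/\sum\mathbf E\zeta_i^2)$.
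- Hoeffding: $\mathbf P(|\sum_{i\le n}\zeta_i|>nx)\le4e^{-cnx^2}$ for complex $\zeta_i$ with $|\zeta_i|\le2$.

For a constant $M$, fixed in Lemma 4.4, let $\mathcal F_n$ be the class of laws $G$ with mean zero, variance one, sixth moment at most $M$, and
$$|\varphi_G(t)|\le\exp(-\min\{|t|^2,1\}/M)\qquad\text{for }|t|\le n^3.\tag{4.1}$$
Constants may depend on $M$ but not otherwise on $G$. The third moment of $G$ is $\mu_3(G)$.

Assume (D.1). We fix a partition of $\{1,\dots,n\}$ into three *blocks* $J_1,J_2,J_3$ such that
$$\sum_{i\in J_k}\{(t_1'\xi_i)^2+t_2^2\}\ge cn|t|^2\qquad\text{for all }t=(t_1,t_2)\in\mathbb R^q\times\mathbb R,\ k=1,2,3.\tag{4.2}$$
To find one, assign the indices to blocks independently and uniformly. The matrix $n^{-1}\sum_{i\in J_k}\operatorname{diag}(\xi_i\xi_i',1)$ has mean $\operatorname{diag}(\Upsilon,1)/3$, and the variances of its entries sum to at most $\ell_4/n\to0$.

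For an index set $J$, let
$$S_J=n^{-1/2}\sum_{i\in J}\xi_i\varepsilon_i,\qquad V_J=n^{-1}\sum_{i\in J}(\varepsilon_i^2-1).$$
The subscript is dropped when $J=\{1,\dots,n\}$. Let $Z=(Z_1,Z_2)$ be standard normal in $\mathbb R^q\times\mathbb R$ and independent of the errors. The letter $Q$ ranges over the unit lattice cubes of $\mathbb R^{q+1}$, and $\langle Q\rangle=1+\sup_{x\in Q}|x|$.

Call a random vector *$\eta$-small* if its norm is at most $Y_1+Y_2+Y_3$, where $Y_k\ge0$ is a function of the errors outside $J_k$ and $\|Y_k\|_2\le\eta$. Let the errors be i.i.d. with law in $\mathcal F_n$. For $|u|\le K$ and an orthogonal projection $H$ of rank $p_0$,
$$u'\varepsilon\text{ and }(u'\varepsilon)^2\text{ are }K\text{-small},\qquad \varepsilon'H\varepsilon-p_0\text{ is }K\sqrt{p_0}\text{-small}.\tag{4.3}$$
For the first two, split $u'\varepsilon$ by blocks. The last is a sum of nine centered forms, one for each ordered pair of blocks. Each omits a block and has variance at most $K\operatorname{tr}H^2=Kp_0$.

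### 4.2. Auxiliary results

The first two lemmas contain the comparison argument. The last two show that it applies to the ALASSO and to its bootstrap version. Except in Lemma 4.3(a), (D.1) is assumed.

**Lemma 4.1.** *Let $J$ contain a block, and let the $\varepsilon_i$ be independent with possibly different laws in $\mathcal F_n$. Then $(S_J,\sqrt nV_J)+n^{-2}Z$ has a smooth density $f$, and for every multi-index $\alpha$,*
$$\sum_Q\langle Q\rangle^2\sup_Q|\partial^\alpha f|\le K_\alpha.$$

*Proof.* Let $\chi$ be the characteristic function of this vector, and put $r_i=\{(t_1'\xi_i)^2+t_2^2\}/n$. Since $\ell_4\le\sqrt n$, we have $r_i\le|t|^2n^{-1/4}$. Hence $\min\{r_i,1\}\ge r_i\min\{1,n^{1/4}|t|^{-2}\}$, and (4.1) and (4.2) give
$$|\chi(t)|\le\exp(-c\min\{|t|^2,n^{1/4}\})\qquad\text{for }|t|\le n^3.$$
For $|t|>n^3$, the normal term gives $|\chi(t)|\le\exp(-|t|^2/(2n^4))\le\exp(-|t|^{2/3}/2)$. Thus $|\chi(t)|\le\exp(-c|t|^{1/12})$ whenever $|t|\ge1$. By Fourier inversion, each derivative of $f$ is bounded uniformly in $n$. Also $\int|x|^3f\le K$, by the Marcinkiewicz–Zygmund inequality.

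We now interpolate between these two bounds. Put $d=q+1$. Given $x\in Q$, take a subcube of $Q$ of side $h\le1$ containing $x$. On it, $f$ is within $Kh^N$ of its Taylor polynomial of degree $N-1$ at $x$. All norms on polynomials of that degree are equivalent, so rescaling gives, for $N>|\alpha|$,
$$|\partial^\alpha f(x)|\le Kh^{-|\alpha|-d}\int_Qf+Kh^{N-|\alpha|}.$$
Choose $h$ with $h^{-|\alpha|-d}=\langle Q\rangle$, and take $N=|\alpha|+(d+3)(|\alpha|+d)$. The sum in the lemma is then at most $K\sum_Q\langle Q\rangle^3\int_Qf+K\sum_Q\langle Q\rangle^{-d-1}\le K$. ∎

Fix $\psi:\mathbb R\to[1/2,2]$ of class $C^2$ with $|\psi'|,|\psi''|\le K$. Say that a statistic $R$ has *type* $(G,m,\eta)$ if the errors are i.i.d. with law $G\in\mathcal F_n$, $m\in\mathbb R^q$ satisfies $|m|\le1$, and
$$R=\frac{S-m+\Delta_1}{\psi(V+\Delta_2)}$$
outside an event of probability at most $\eta$, with $(\Delta_1,\Delta_2)$ being $\eta$-small.

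**Lemma 4.2.** *If $R$ and $R'$ have types $(G,m,\eta)$ and $(G',m',\eta)$, then*
$$\sup_{B\in\mathcal C_q}|\mathbf P(R\in B)-\mathbf P(R'\in B)|\le K\Big\{\eta+|m-m'|+\frac{\ell_3|\mu_3(G)-\mu_3(G')|}{\sqrt n}+\frac{\ell_4}{n}\Big\}.$$

*Proof.* By absorbing $m-m'$ into $\Delta_1$, we may assume $m=m'$. Put
$$A=\{(s,v):s/\psi(v)\in B\},\qquad W_J=(S_J-m+n^{-2}Z_1,\ V_J+n^{-5/2}Z_2).$$

*Step 1: removing the remainders.* If $C\subset\mathbb R^q$ is convex, the points of a unit cube within distance $h$ of $\partial C$ have volume at most $Kh$. To see this, dilate and erode $C$ by $2h$ in one coordinate at a time. Each operation preserves convexity and changes every section in that direction by length at most $4h$.

Suppose that $\operatorname{dist}((s,v),\partial A)\le h$. Then some $(s',v')$ within distance $2h$ lies on the other side of $A$. Exactly one of $s$ and $s'\psi(v)/\psi(v')$ belongs to $\psi(v)B$, so $s$ is within $Kh(1+|s|)$ of the boundary of this convex set. Apply the volume bound in each $Q$ with the last coordinate held fixed, multiply by $\sup_Qf$, and sum. By Lemma 4.1,
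$$\mathbf P\big(\operatorname{dist}(W_{J_k}+(s_0,v_0),\partial A)\le h\big)\le Kh(1+|s_0|)\tag{4.4}$$
for all nonrandom $s_0$, $v_0$ and $h>0$.

Outside an event of probability $\eta+K/n$, the representation of $R$ holds and $|Z|\le n$. There, the events $\{R\in B\}$ and $\{W\in A\}$ can differ only if $\operatorname{dist}(W,\partial A)\le3Y_k+1/n$ for some $k$. Condition on the errors outside $J_k$, which fixes $Y_k$, and use (4.4). This gives
$$|\mathbf P(R\in B)-\mathbf P(W\in A)|\le\eta+\frac Kn+K\sum_k\mathbf E\Big[\Big(Y_k+\frac1n\Big)(1+|S_{J_k^c}|)\Big]\le K\Big(\eta+\frac1n\Big).$$
The same holds for $R'$. It remains to compare $\mathbf P(W\in A)$ under $G$ and under $G'$.

*Step 2: exchanging the errors.* Change the laws of $\varepsilon_1,\dots,\varepsilon_n$ from $G$ to $G'$ one at a time. At the $i$th change let $J=\{1,\dots,n\}\setminus\{i\}$, and let $f$ be as in Lemma 4.1. Define
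$$g(s,v)=\mathbf P(W_J+(s,v)\in A)=\int_{\mathbb R}\int_B\psi^q\,f(\psi x+m-s,\,y)\,dx\,dy,\qquad\psi=\psi(v+y/\sqrt n).$$
A derivative of the integrand of order at most four in $s$ and two in $v$ is bounded by
$$K(1+|x|)^2\sum_{|\alpha|\le6}|\partial^\alpha f(\psi x+m-s,y)|.$$
By Lemma 4.1, the integral of this bound is at most $K$, uniformly in $|s|\le1$ and $v\in\mathbb R$. Apply Taylor's formula with integral remainder to the integrand, first in $v$ and then in $s$. We obtain polynomials $P_3$ and $P_1$, of degrees at most three and one and with coefficients bounded by $K$, such that
$$|g(s,v)-P_3(s)-vP_1(s)|\le K(|s|^4+|v||s|^2+v^2)\le K(|s|^4+v^2).$$
The final bound also holds for $|s|>1$, because $0\le g\le1$.

Substitute $(s,v)=(\xi_i\varepsilon_i/\sqrt n,\ (\varepsilon_i^2-1)/n)$ and take expectations. Under either law, the remainder contributes at most $K(1+|\xi_i|^4)n^{-2}$. The main term is a cubic polynomial in $\varepsilon_i$ whose cubic coefficient is bounded by $K(1+|\xi_i|^3)n^{-3/2}$. Since $G$ and $G'$ share their first two moments, the $i$th change alters $\mathbf P(W\in A)$ by at most
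$$K(1+|\xi_i|^3)n^{-3/2}|\mu_3(G)-\mu_3(G')|+K(1+|\xi_i|^4)n^{-2}.$$
Summing over $i$ completes the proof. ∎

Let $X$ be the design matrix, $X_j$ its columns, and $X^{(1)}$ the matrix of its first $p_0$ columns. Let $u_j$ be the columns of $U=X^{(1)}\mathbf C_{11}^{-1}/\sqrt n$, and $\tilde u_j$ those of $X\mathbf C^{-1}/\sqrt n$. Then $H=UX^{(1)\prime}/\sqrt n$ is the orthogonal projection onto the span of $X^{(1)}$. For $j\le p_0$ we have $u_j=H\tilde u_j$ and $d_j=\mathbf D^{(1)}U'u_j$. Hence (C.2) and (C.3) give
$$|u_j|\le|\tilde u_j|\le K,\qquad|d_j|\le K.\tag{4.5}$$

The next lemma treats the true and the bootstrap model together. Fix a $C^2$ function $\psi_0:\mathbb R\to[1/2,2]$ with bounded first and second derivatives that equals $\sqrt{1+v}$ for $|v|\le1/2$.

**Lemma 4.3.** *Let $y=X\theta+\tau\varepsilon$, where $\sigma/2\le\tau\le2\sigma$ and $|\theta_j-\beta_j|\le|\beta_j|/2$ for all $j\le p$. Let the errors be i.i.d. with a law $G$ of mean zero, variance one and sixth moment at most $M$. Write $\tilde\theta$, $\hat\theta$, $e$, $\hat\tau^2$, $T$ and $R$ for the two estimators, the residuals, their variance and the two statistics in this model.*

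(a) *Outside an event of probability $K/n$, we have $\hat\theta_j=0$ for $j>p_0$, and there is $w\in\mathbb R^{p_0}$ with $\sum_j|w_j|\le Kn^{-\delta}$ such that*
$$T=\tau S-\sum_{j\le p_0}d_jw_j,\qquad e=\tau(\mathbf I-H)\varepsilon+Uw,\qquad\sqrt n|\hat\theta_j-\theta_j|\le K(1+|u_j'\varepsilon|)\quad(j\le p_0).\tag{4.6}$$

(b) *If $G\in\mathcal F_n$, then $R$ has type $(G,\mathbf b(\theta)/\tau,K\eta_n)$, where $\eta_n=\kappa_n/\sqrt n+\sqrt{p_0}/n$ and $\psi(v)=\psi_0(v-p_0/n)$.*

*Proof.* (a) By (C.2) and the Fuk–Nagaev inequality, the event
$$E=\{|X_j'\varepsilon|/\sqrt n\le\log n\text{ and }|\tilde u_j'\varepsilon|\le\log n\text{ for all }j\le p\}$$
has probability at least $1-Kp/n^2\ge1-K/n$. Work on $E$. Since $\sqrt n(\tilde\theta_j-\theta_j)=\tau\tilde u_j'\varepsilon$, we have $|\tilde\theta_j-\theta_j|\le|\beta_j|/4$ for $j\le p_0$, and $|\tilde\theta_j|\le Kn^{-1/2}\log n$ for $j>p_0$.

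For the moment, let $\hat\theta$ minimize (1.2) among vectors supported on $\{1,\dots,p_0\}$. The KKT conditions read $X^{(1)\prime}e/\sqrt n=w$. Here $w_j=\bar\lambda z_j|\tilde\theta_j|^{-\gamma}$, where $|z_j|\le1$, and $z_j=\operatorname{sgn}\hat\theta_j$ if $\hat\theta_j\ne0$. Solving them gives
$$\sqrt n(\hat\theta_j-\theta_j)=\tau u_j'\varepsilon-u_j'Uw,\qquad j\le p_0.$$
By (C.6), $\sum_j|w_j|\le K\bar\lambda p_0n^{b\gamma}\le Kn^{-\delta}$, and so $|Uw|\le Kn^{-\delta}$. This yields (4.6).

Next, $|H\varepsilon|=|\sum_{j\le p_0}u_jX_j'\varepsilon|/\sqrt n\le Kp_0\log n$. So for $j>p_0$, (C.6) gives
$$|X_j'e|/\sqrt n\le Kp_0\log n<cp_0n^\delta(\log n)^{-\gamma}\le\bar\lambda|\tilde\theta_j|^{-\gamma}.$$
These are the remaining KKT conditions. By strict convexity, $\hat\theta$ is the ALASSO estimator.

(b) Note that $|\mathbf b(\theta)|\le Kn^{-\delta}$. On $E$, write $T/\tau=S-\mathbf b(\theta)/\tau+\Delta_1$. For $j\le p_0$ we have $|z_j-\operatorname{sgn}\theta_j|\le2|\hat\theta_j-\theta_j|/|\theta_j|$, so the mean value theorem gives
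$$\big|w_j-\bar\lambda\operatorname{sgn}(\theta_j)|\theta_j|^{-\gamma}\big|\le K\bar\lambda|\beta_j|^{-\gamma-1}\big(|\hat\theta_j-\theta_j|+|\tilde\theta_j-\theta_j|\big).$$
Therefore
$$|\Delta_1|\le Kn^{-1/2}\bar\lambda\sum_{j\le p_0}|d_j||\beta_j|^{-\gamma-1}(1+|u_j'\varepsilon|+|\tilde u_j'\varepsilon|),$$
which is $K\kappa_n/\sqrt n$-small by (4.3).

The two terms of $e$ in (4.6) are orthogonal. With $u_0=(\mathbf I-H)\mathbf 1/\sqrt n$, it follows that
$$\hat\tau^2/\tau^2=1+V-p_0/n+\Delta_2,\qquad n|\Delta_2|\le|\varepsilon'H\varepsilon-p_0|+2(u_0'\varepsilon)^2+K.\tag{4.7}$$
By (4.3), $\Delta_2$ is $K\sqrt{p_0}/n$-small. By Chebyshev's inequality, $|V-p_0/n+\Delta_2|\le1/2$ outside an event of probability $K/n$, and then $\hat\tau/\tau=\psi(V+\Delta_2)$. ∎

**Lemma 4.4.** *For a sufficiently large constant $M$, we have $F\in\mathcal F_n$ and $\mathbf P(\hat F\in\mathcal F_n)\to1$. Moreover,*
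$$\hat\sigma-\sigma=O_p(n^{-1/2}+p_0/n),\qquad\mu_3(\hat F)-\mu_3(F)=O_p(\sqrt{p_0/n}).$$

*Proof.* If $|\varphi_F(t)|=1$ for some $t\ne0$, the same holds at all integer multiples of $t$, contrary to (C.5). So $|\varphi_F|$ is bounded away from one outside any neighborhood of zero, and the covariance matrix $\Sigma_F$ of $(\varepsilon_1,\varepsilon_1^2)$ is nonsingular. For any $G$ with sixth moment at most $K$, Taylor's formula gives
$$|\varphi_G(t)|^2\le1-t'\Sigma_Gt+K|t|^3.\tag{4.8}$$
Hence $F\in\mathcal F_n$ for large $M$.

The bound on $\hat\sigma$ follows from (4.7). By (4.6), with probability tending to one,
$$\check e/\sigma=\varepsilon-h,\qquad h=H\varepsilon-Uw/\sigma+\bar e\mathbf 1/\sigma,\qquad\bar e=O_p(n^{-1/2}).$$
For $k=2,4,6$ we have $\mathbf E(H\varepsilon)_i^k\le KH_{ii}^{k/2}\le KH_{ii}$, and so $\sum_ih_i^k=O_p(p_0)$. Thus the first six moments of $\hat F$ converge in probability to those of $F$. By the Cauchy–Schwarz inequality,
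$$n^{-1}\sum_i|(\varepsilon_i-h_i)^3-\varepsilon_i^3|=O_p(\sqrt{p_0/n}).$$
Together with $n^{-1}\sum_i\varepsilon_i^3=\mu_3(F)+O_p(n^{-1/2})$, this gives the bound on $\mu_3(\hat F)$. By (4.8), there is a fixed $t_0>0$ such that, with probability tending to one, $\hat F$ satisfies (4.1) on $|t|\le t_0$.

For the remaining $t$, let $L$ be the span of $\mathbf 1$ and $X^{(1)}$. With probability tending to one, $h\in L$, $|h|^2\le n$ and $\hat\sigma/\sigma\in[1/2,2]$. So it suffices to bound
$$\Phi_n(h,t)=n^{-1}\sum_i\exp\{\iota t_1(\varepsilon_i-h_i)+\iota t_2(\varepsilon_i-h_i)^2\}$$
away from one in modulus, uniformly over nonrandom $h\in L$ with $|h|^2\le n$ and over $t_0/4\le|t|\le4n^3$.

The $i$th summand has a mean of modulus $|\varphi_F(t_1-2h_it_2,t_2)|$. At least $3n/4$ indices have $|h_i|\le2$, and for these the argument of $\varphi_F$ has norm at least $|t|/5$. Hence $|\mathbf E\Phi_n(h,t)|\le1-3c_0$ for a constant $c_0>0$. By Hoeffding's inequality,
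$$\mathbf P(|\Phi_n(h,t)|>1-2c_0)\le4e^{-cn}.$$
The set of pairs $(h,t)$ has an $n^{-5}$-net with at most $n^{Kp_0}=e^{o(n)}$ points. On the event $\{\max_i|\varepsilon_i|\le\sqrt n\}$, whose probability tends to one, $\Phi_n$ is Lipschitz on this set with constant $Kn^4$. A union bound gives $\sup|\Phi_n|\le1-c_0$ with probability tending to one. ∎

### 4.3. Proofs of the main results

**Proof of Theorem 3.1.** By (4.6) and Markov's inequality for sixth moments,
$$\mathbf P(|\hat\beta_j-\beta_j|>|\beta_j|/2\text{ for some }j\le p)\le K/n+Kp_0n^{6b-3}\to0.$$
By this and Lemma 4.4, with probability tending to one, Lemma 4.3 applies to $(\theta,\tau,G)=(\hat\beta,\hat\sigma,\hat F)$ as well as to $(\beta,\sigma,F)$. So $R_n$ has type $(F,\mathbf b_n/\sigma,K\eta_n)$ and, given the data, $R_n^*$ has type $(\hat F,\mathbf b(\hat\beta)/\hat\sigma,K\eta_n)$.

The mean value theorem and (4.6) give $|\mathbf b(\hat\beta)-\mathbf b_n|=O_p(\kappa_n/\sqrt n)$. Since $|\mathbf b_n|\le K\kappa_n$ by (C.4), Lemma 4.4 yields
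$$|\mathbf b(\hat\beta)/\hat\sigma-\mathbf b_n/\sigma|=O_p(\kappa_n/\sqrt n+p_0|\mathbf b_n|/n).$$
Insert this and $\mu_3(\hat F)-\mu_3(F)=O_p(\sqrt{p_0/n})$ into Lemma 4.2. ∎

**Proof of Corollary 3.2.** Put $\rho=1+\sum_j|d_j|$. By (4.5), $\rho\le Kp_0$. If $a=0$, then $\sum_j|d_j|^2\le K$, so $\rho\le K\sqrt{p_0}$. Minkowski's inequality and (C.2) give $\ell_6\le K\rho^6$, and $\ell_2\le K$. By the Cauchy–Schwarz inequality, $\ell_4\le K\rho^3$ and $\ell_3\le K\rho^{3/2}$. So (D.1) holds in both cases. Condition (D.2) follows from $\kappa_n\le Kn^{b-\delta}$ and $|\mathbf b_n|\le Kn^{-\delta}$. ∎

**Proof of Theorem 3.3.** (a) Take $\psi\equiv1$. The proof of Lemma 4.3 shows that $T_n/\sigma$ has type $(F,\mathbf b_n/\sigma,K(\kappa_n/\sqrt n+1/n))$. The standard normal law satisfies (C.5), so it lies in $\mathcal F_n$ for large $M$. Under normal errors $S$ is exactly $N(0,\Upsilon)$. Now apply Lemma 4.2.

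(b) For bounded $p_0$, the quantities $\ell_3$ and $\ell_4$ are bounded and (D.1) holds. In the setting of Lemma 4.3, each $u_j$ is a combination of the $X_k/\sqrt n$, $k\le p_0$, with bounded coefficients. So on $E$ we have $|u_j'\varepsilon|\le K\log n$, the estimated support is correct, and $T+\breve{\mathbf b}=\tau S$.

The vector whose sample variance is $\breve\sigma^2$ equals $\tau\{\varepsilon-\sum_{j\le p_0}(\tilde u_j'\varepsilon)X_j/\sqrt n\}$. Hence $n|\breve\sigma^2/\tau^2-1-V|$ is at most $K$ times a sum of boundedly many squares $(u'\varepsilon)^2$ with $|u|\le K$. By (4.3) and Chebyshev's inequality, $\breve R$ has type $(G,0,K/n)$ with $\psi=\psi_0$. Apply this to the true and the bootstrap model as in Theorem 3.1, and use Lemmas 4.2 and 4.4. ∎

### 4.4. Verification of the examples

The conditions are checked by substitution. For (C.5), recall that $(\varepsilon_1,\varepsilon_1^2)$ satisfies Cramér's condition whenever $\varepsilon_1$ has a density. In both examples we use that $R_n$ has the sign of $T_n$.

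**Example 1.** By orthogonality, $\hat\beta_1=\operatorname{sgn}(\bar y)(|\bar y|-n^{-7/8}/|\bar y|)_+$. So for $\theta>0$, we have $\hat\beta_1\le\theta$ exactly when $\sqrt n(\bar y-\theta)\le k(\theta)$, where
$$k(\theta)=\tfrac12\sqrt n\big(\sqrt{\theta^2+4n^{-7/8}}-\theta\big).$$
Let $\Phi$ be the standard normal distribution function. Then $\mathbf P(R_n\le0)=\Phi(k(\beta_1))$, and the Berry–Esseen theorem gives
$$\mathbf P_*(R_n^*\le0)=\Phi(k(\hat\beta_1)/\hat\sigma)+O_p(n^{-1/2}).$$
When $\theta/\beta_1\to1$, we have $k(\theta)\to0$ and $k'(\theta)\sim-n^{1/8}$. Also $\hat\sigma=1+O_p(n^{-1/2})$ and $\sqrt n(\hat\beta_1-\beta_1)\xrightarrow{d}N(0,1)$. The mean value theorem now gives (3.1).

**Example 2.** Here $H$ averages consecutive pairs, and $\sum_j|w_j|\le Kn^{-2}$. By Lemma 4.3(a), the centered residuals are, with probability tending to one, within $Kn^{-2}$ of the numbers $\pm(\varepsilon_{2k-1}-\varepsilon_{2k})/2$. Their empirical law therefore converges to a symmetric Laplace law, with $\hat\sigma^2\to1/2$ and bounded sixth moment. Since $u_j=\tilde u_j$, we also have $\max_j|\hat\beta_j-\beta_j|\to0$ in probability. So Lemma 4.3(a) applies to the bootstrap model too.

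In case (i), $\xi_1=\xi_2=\sqrt{p_0}$ and all other $\xi_i$ vanish. Thus $T_n=(\varepsilon_1+\varepsilon_2)/\sqrt2+o_p(1)$, and $\mathbf P(\varepsilon_1+\varepsilon_2\le0)=1-3e^{-2}$. The conditional limit law of $T_n^*$ is symmetric and continuous, which proves the claim.

In case (ii), $T_n=\sqrt n\,\bar\varepsilon+O(n^{-2})$ outside an event of probability $K/n$. The classical expansion of the gamma distribution function at its mean gives
$$\mathbf P(R_n\le0)=\tfrac12+(3\sqrt{2\pi n})^{-1}+o(n^{-1/2}).$$
Outside an event of conditional probability $O_p(1/n)$, $T_n^*$ is within $Kn^{-3/2}$ of the conditionally symmetric variable
$$S^\circ=n^{-1/2}\sum_kN_k(\varepsilon_{2k-1}-\varepsilon_{2k})/2,$$
where the integers $N_k$ are signed resampling counts. All $N_k$ vanish with probability at most $1/n$. Given any other values of the counts, $S^\circ$ has a density bounded by $K\sqrt n$. So $\mathbf P(|S^\circ|\le Kn^{-3/2})=O(1/n)$, and $\mathbf P_*(R_n^*\le0)=\tfrac12+O_p(1/n)$. ∎
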